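\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Comment}
\def\RP{\mathbb{RP}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\title[On the convergence of projective heat maps]{On the convergence of projective heat maps on convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In this paper we study maps that replace a convex polygon by the polygon of projective midpoints of its sides. To our knowledge, convergence of the iterates to the regular polygon was known only for pentagons. We prove it for every convex $N$-gon in every dimension when the midpoint is the Hilbert midpoint, or a one-sided harmonic midpoint. For Schwartz's original midpoint we prove it for every $N\ge5$ and every convex $N$-gon whose pentagram invariant is at least a fixed fraction of its maximum, the fraction being independent of $N$. This covers all sufficiently fine samplings of any smooth convex curve. For Schwartz's midpoint the remaining polygons are left open.
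\end{abstract}
\maketitle

\section{Introduction}
Join the midpoints of consecutive sides of a convex polygon, and repeat. Up to affine transformations the polygons converge to the regular one, a fact that goes back to Darboux \cite{Da} and is proved with the discrete Fourier transform. Projectively natural constructions are nonlinear and can behave quite differently. The best known is the pentagram map \cite{S1}, which intersects consecutive short diagonals. It is completely integrable \cite{OST,OST2,FS}, so its orbits oscillate instead of converging.

Schwartz later introduced two relatives of the pentagram map. One is the shift map on pentagram spirals \cite{spiral}. Mar\'i Beffa \cite{MB} gave it a Lax representation for type $(N,1)$, and a dimer description of spirals appears in \cite{IP}. The other, which is our subject, is the \emph{projective heat map} $H$ \cite{heat}. Given consecutive vertices $A,B,C,D$, it marks on the side $BC$ the harmonic conjugate of $AD\cap BC$, and it joins the marked points. Schwartz proved that every convex pentagon converges under $H$ to the regular one, modulo projective transformations. On the basis of experiments he conjectured the same for convex $N$-gons. The later results that we know of \cite{KR,Le} also concern pentagons, and we know of no local projectively natural iteration that has been shown to round convex $N$-gons for all $N$.

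In this paper we give such iterations, and we prove Schwartz's conjecture on a region whose size does not shrink as $N$ grows. The line of a side is cut by the lines of its two second neighbors at points $q^-$ and $q^+$. The map $H_0$ marks the midpoint of the side for the Hilbert metric of the segment $q^-q^+$. The maps $H_\pm$ mark the harmonic conjugate of $q^\pm$; they are Schwartz's ruler construction, applied to an outer side of $ABCD$ instead of the middle one. These maps make sense in $\RP^d$. Theorem~\ref{main1} states that \emph{under each of $H_0,H_+,H_-$, every convex $N$-gon in $\RP^d$ converges to the regular one, for all $d$ and $N$}.

For $H$ itself, let $Z$ be the product of the corner invariants, the first integral of the pentagram map, and let $Z_N$ be its maximum on convex $N$-gons. Theorem~\ref{main2} states that \emph{there is $c_0>0$ such that, for all $N\ge5$, every convex $N$-gon with $Z\ge(1-c_0)Z_N$ converges to the regular one}. These polygons need not look regular: for large $N$ they include the sampling of any given smooth convex curve (Corollary~\ref{sample}). We do not prove the conjecture for $H$ when $Z$ is smaller.

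Our starting point is the method of \cite{MB}: one normalizes a lift of the polygon, and writes the map as a linear operation followed by the diagonal gauge transformation that restores the normalization. For all four maps the linear operation is $V_j\mapsto V_j+V_{j+1}$. In section 3 we show that it decreases two simple sums. The normalizations for $H_0$ and $H_\pm$ are the ones that minimize these sums, and the first theorem follows. The normalization for $H$ does not minimize them, and even $Z$, which is monotone for pentagons, fails to be monotone for $N\ge7$. In section 4 we build a Lyapunov function for $H$ out of a conservation law of its long wave limit. The more technical proofs are in the Appendix.

Several ingredients come from elsewhere. The sums of section 3 are forms of the Grassmannian superpotential \cite{MR}, whose positive critical point was identified with the regular polygon by Karp \cite{Ka}. A linear averaging flow on the positive Grassmannian was used in \cite{GKL}; it does not descend to polygons. Optimizing over a gauge to obtain monotonicity is in the spirit of Perelman \cite{Pe}. The two corrections in our Lyapunov function are an entropy in the sense of Lax \cite{La} and a compensating term in the sense of Shizuta and Kawashima \cite{SK}.

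\section{Background}
\subsection{Convex polygons and their lifts}
Throughout, $d\ge1$ and $N\ge d+3$.

\begin{definition} (Convex polygon) An $N$-periodic sequence $P=\{p_j\}$ in $\RP^d$ is a \emph{convex $N$-gon} if it has a lift $V_j\in\R^{d+1}$ with $V_{j+N}=(-1)^d\lambda V_j$ for some $\lambda>0$, and
\[
[j_0,\dots,j_d]:=\det(V_{j_0},\dots,V_{j_d})>0\quad\text{whenever } j_0<\dots<j_d<j_0+N .
\]
We call such a lift \emph{positive}, and $\lambda$ its \emph{twist}. The $j$th \emph{side} consists of the points $[V_j+tV_{j+1}]$, $t>0$.
\end{definition}

For $d=2$ this is ordinary strict convexity. We write $\C(N,d)$ for the space of projective classes of convex $N$-gons. The \emph{regular} polygon is the one whose lift has as coordinates the real and imaginary parts of $e^{i\pi mj/N}$, for $m=d,d-2,\dots\ge0$, with the zero coordinate omitted when $m=0$.

By Cramer's rule, any $d+2$ vectors of a positive lift within one period satisfy a unique linear relation, and its coefficients alternate strictly in sign. In particular
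\begin{equation}\label{rel}
\sum_{k=0}^{d+1}(-1)^ka_j^kV_{j+k}=0,\qquad a_j^k>0,\qquad\sum_ka_j^k=1,
\end{equation}
with $a_j^k$ periodic in $j$. To the $j$th side we attach the ratios
\[
r_j=a_j^1/a_j^0,\qquad l_j=a_{j-d}^d/a_{j-d}^{d+1}.
\]
Up to an overall sign, two positive lifts differ by a \emph{gauge transformation} $V_j\mapsto t_jV_j$, where $t_j>0$ and $t_{j+1}/t_j$ is periodic. It multiplies $r_j$ by $t_j/t_{j+1}$, $l_j$ by $t_{j+1}/t_j$, and $\lambda$ by $t_N/t_0$. Hence
\[
W_+=\lambda\prod_jr_j,\qquad W_-=\lambda^{-1}\prod_jl_j,\qquad W_0=\sum_j\sqrt{l_jr_j}
\]
are functions on $\C(N,d)$. Sums and products over $j$ always run over one period.

\subsection{The heat maps}
The line $p_jp_{j+1}$ meets the hyperplane spanned by $p_{j+2},\dots,p_{j+d+1}$ at a point $q_j^+$, and the one spanned by $p_{j-d},\dots,p_{j-1}$ at a point $q_j^-$. By (\ref{rel}), these are the points $[V_j+tV_{j+1}]$ with $t=-r_j$ and $t=-1/l_j$.

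\begin{definition} (Heat maps) Each of the following maps sends $P$ to a polygon whose $j$th vertex lies on the $j$th side of $P$.
\begin{enumerate}
\item For $H_\pm$ it is the harmonic conjugate of $q_j^\pm$ with respect to $p_j,p_{j+1}$. Thus $t=r_j$ for $H_+$, and $t=1/l_j$ for $H_-$.
\item For $H_0$ it is the point of the side fixed by the projective involution that exchanges $p_j$ with $p_{j+1}$ and $q_j^-$ with $q_j^+$, that is, the Hilbert midpoint. Thus $t=\sqrt{r_j/l_j}$.
\item For $H$, with $d=2$, it is the harmonic conjugate of the point where the line $p_{j-1}p_{j+2}$ meets the line $p_jp_{j+1}$. Thus $t=a_{j-1}^2/a_{j-1}^1$.
\end{enumerate}
\end{definition}

In the plane, $q_j^-q_j^+$ is a short diagonal of the preimage of $P$ under the pentagram map. So $H_0$ bisects the sides of $P$ in the Hilbert geometry of that preimage.

A gauge transformation can always make $t=1$ on every side, and we then call the lift \emph{adapted}. This means $r_j=1$ for $H_+$, $l_j=1$ for $H_-$, $l_j=r_j$ for $H_0$, and $a_j^1=a_j^2$ for $H$. In an adapted lift the image polygon is given by $V'_j=V_j+V_{j+1}$.

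\section{The moduli space and the maps $H_0$, $H_\pm$}
\subsection{Averaging in coordinates}
Primes will denote quantities computed from $V'$.

\begin{lemma}\label{average}
If $V$ is a positive lift, then $V'_j=V_j+V_{j+1}$ is a positive lift of a convex $N$-gon, with the same twist. For each $j$, its coefficients $a'^k_j$ are proportional to
\begin{equation}\label{new}
\sum_{h\le k}a_j^h-\sum_{h<k}a_{j+1}^h,\qquad k=0,\dots,d+1 .
\end{equation}
Moreover $\sum r'_j\le\sum r_j$ and $\sum l'_j\le\sum l_j$. Equality holds in the first inequality only if $a_j^0$ is independent of $j$.
\end{lemma}

\begin{proof}
Expand an ordered minor of $V'$ by multilinearity. Each term is an ordered minor of $V$ or has two proportional columns, and at least one is of the first kind. So $V'$ is positive.

Multiply (\ref{new}) by $(-1)^kV'_{j+k}$ and sum over $k$. The result is the sum of the relations (\ref{rel}) for $j$ and $j+1$, so it vanishes. This proves the second claim, and gives
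\[
r'_j=r_j+1-\frac{a_{j+1}^0}{a_j^0},\qquad
l'_{j+d}=l_{j+d+1}+1-\frac{a_j^{d+1}}{a_{j+1}^{d+1}} .
\]
In each formula the fractions have product $1$ over a period. Their sum is therefore at least $N$, with equality only if they all equal $1$.
\end{proof}

In particular, all four maps act continuously on the space of convex polygons. The next two lemmas provide compactness and identify the limit.

\begin{lemma}\label{proper}
The sublevel sets of $W_+$, $W_-$ and $W_0$ in $\C(N,d)$ are compact.
\end{lemma}
The proof is in the Appendix.

\begin{lemma}\label{constant}
If a convex polygon has a positive lift whose coefficients $a_j^k$ are independent of $j$, then it is projectively regular.
\end{lemma}

\begin{proof}
There is a linear map $A$ with $AV_j=V_{j+1}$ for all $j$. It has a cyclic vector, and $A^N=(-1)^d\lambda$. So it has $d+1$ distinct eigenvalues $\lambda^{1/N}e^{i\pi m/N}$, with $m\equiv d\pmod 2$ and $|m|\le N$.

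Each eigenvalue gives a real linear form with values $\lambda^{j/N}\cos(\pi mj/N+\phi)$ on $V_j$, where $\phi$ can be chosen so that none of these vanishes. The values change sign $|m|$ times for $0\le j\le N$. If $|m|\ge d+2$, they alternate in sign on $d+2$ vectors of one period. This is impossible, since those vectors satisfy an alternating relation. Hence $m$ takes the values $-d,-d+2,\dots,d$, and the polygon is regular.
\end{proof}

\subsection{Convergence}
We can now prove the first main theorem.

\begin{theorem}\label{main1}
Let $d\ge1$, $N\ge d+3$ and $*\in\{0,+,-\}$. For every convex $N$-gon $P$ in $\RP^d$ we have $W_*(H_*(P))\le W_*(P)$, and the iterates $H_*^n(P)$ converge in $\C(N,d)$ to the regular polygon.
\end{theorem}

\begin{proof}
Reversing the order of the vertices exchanges the signs $+$ and $-$, so we only treat $H_+$ and $H_0$. Take an adapted lift. Lemma~\ref{average} and the inequality of the means give
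\begin{gather*}
W_+(H_+(P))=\lambda\prod r'_j\le\lambda\Big(\frac1N\sum r'_j\Big)^N\le\lambda=W_+(P),\\
2W_0(H_0(P))\le\sum(l'_j+r'_j)\le\sum(l_j+r_j)=2W_0(P).
\end{gather*}
In both cases, equality implies that $a_j^0$ is independent of $j$ and that $V'$ is again adapted.

We claim that if $W_*$ is constant along the forward orbit of $P$, then $P$ is regular. Indeed, in that case all the iterated averages of $V$ are adapted, and each has $a_j^0$ independent of $j$. Put $b_j^k=a_j^k/a_j^0$. By (\ref{new}), each step acts by
\[
b'^k_j=b_j^k+\sum_{h<k}(b_j^h-b_{j+1}^h).
\]
Let $1\le k\le d$, and suppose that $b^0,\dots,b^{k-1}$ are independent of $j$, as $b^0=1$ is. Then $b^0,\dots,b^k$ do not change from step to step, and $b_j^{k+1}$ changes by $b_j^k-b_{j+1}^k$ at every step. Since $b_j^{k+1}$ stays positive, we have $b_j^k\ge b_{j+1}^k$ for all $j$. By periodicity, $b^k$ is independent of $j$. By induction this holds for all $k\le d$, and it holds for $k=d+1$ because $\sum_kb_j^k=1/a_j^0$. Lemma~\ref{constant} proves the claim.

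Now let $P$ be arbitrary. Its orbit is precompact by Lemma~\ref{proper}. The set of its limit points is forward invariant, and $W_*$ is constant on that set. By the claim, the only limit point is the regular polygon.
\end{proof}

\begin{corollary}\label{min}
Each of $W_+$, $W_-$, $W_0$ attains its minimum on $\C(N,d)$ at the regular polygon, and only there.
\end{corollary}

\begin{proof}
A minimum exists by Lemma~\ref{proper}, and $W_*$ is constant along the forward orbit of a minimizer. The claim in the last proof applies.
\end{proof}

For $W_\pm$ this recovers, in substance, the description of the positive critical point of the superpotential in \cite{Ka}.

\section{A Lyapunov function for Schwartz's heat map}
\subsection{The heat map in coordinates}
From now on $d=2$. In a lift adapted to $H$, write the coefficients of (\ref{rel}) as $(\al_j,\be_j,\be_j,\de_j)$, and put
\[
x_j=\frac{\al_j}{\be_j},\qquad y_j=\frac{\de_j}{\be_j},\qquad w_j=\frac{\al_j-\de_j}2,\qquad\text{so that}\quad\be_j=\frac1{2+x_j+y_j}.
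\]
The $x_j,y_j$ are the corner invariants of \cite{OST}, and they determine the polygon up to projective transformations. In any positive lift they are given by the gauge invariant formulas
\begin{equation}\label{corner}
x_j=\frac{a_j^0a_{j-1}^2}{a_j^1a_{j-1}^1},\qquad y_j=\frac{a_j^3a_{j+1}^1}{a_j^2a_{j+1}^2}.
\end{equation}
The pentagram invariant is $Z=\prod x_jy_j=(W_+W_-)^{-1}$. By Lemma~\ref{proper} and Corollary~\ref{min}, the sets $\{Z\ge\mathrm{const}>0\}$ are compact, and $Z$ attains its maximum
\[
Z_N=(1+2\cos(2\pi/N))^{-2N}
\]
only at the regular polygon, where $W_+=W_-=Z_N^{-1/2}$.

Let $T$ be the index shift, $(T\xi)_j=\xi_{j+1}$, and let $\nabla=T-1$. Since $\al_j=\frac12-\be_j+w_j$ and $\de_j=\frac12-\be_j-w_j$, the coefficients (\ref{new}) are $(\al_j,B_j,C_j,\de_{j+1})$ with
\[
B_j=\be_{j+1}-\nabla w_j,\qquad C_j=\be_j-\nabla w_j .
\]
By (\ref{corner}), the heat map is
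\begin{equation}\label{H}
x'_j=\frac{\al_jC_{j-1}}{B_{j-1}B_j},\qquad y'_j=\frac{\de_{j+1}B_{j+1}}{C_jC_{j+1}},
\end{equation}
and therefore
\begin{equation}\label{dZ}
\log\frac{Z(H(P))}{Z(P)}=-\sum_j\left[\log\Big(1-\frac{\nabla w_j}{\be_j}\Big)+\log\Big(1-\frac{\nabla w_j}{\be_{j+1}}\Big)\right].
\end{equation}

Constant sequences are fixed by (\ref{H}). Put $x_j=xe^{\xi_j}$, $y_j=xe^{\eta_j}$ and $\kappa=4x/(1+x)$. To first order, $\log\be_j$ varies by $-\kappa(\xi_j+\eta_j)/8$, and $w_j=\be x(\xi_j-\eta_j)/2$. So the linearization of (\ref{H}) is
\begin{align*}
\xi'&=\xi+\tfrac\kappa8(T-T^{-1})(\xi+\eta)+\tfrac x2\nabla(\xi-\eta),\\
\eta'&=T\eta-\tfrac\kappa8(T^2-1)(\xi+\eta)+\tfrac x2\nabla(\xi-\eta).
\end{align*}
Consider the Fourier mode on which $T=\omega^2$, where $\omega=c+is$, $c^2+s^2=1$ and $c\ge0$. Write its amplitudes as $\xi=U+iY$ and $\eta=U-iY$, with $U,Y$ complex. The linearization becomes $\omega L$, where
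\begin{equation}\label{L}
L\begin{pmatrix}U\\Y\end{pmatrix}=\begin{pmatrix}c(1+\kappa s^2)&s(1-2x)\\-s(1-\kappa c^2)&c\end{pmatrix}\begin{pmatrix}U\\Y\end{pmatrix}.
\end{equation}

By Parseval's identity, a shift invariant quadratic form is determined by its values on the modes, with $\sum\xi_j^2$ corresponding to $|\xi|^2$. Since $\sum\nabla w_j=0$, the right side of (\ref{dZ}) has no linear part. Its quadratic part is that of $\sum\nabla w_j(\be_j^{-1}+\be_{j+1}^{-1})+\sum(\nabla w_j)^2/\be_j^2$, namely
\begin{equation}\label{dZ2}
4x^2\Big(s^2|Y|^2-\frac{sc}{1+x}\Re(U\bar Y)\Big).
\end{equation}

\subsection{The regular polygon is an attractor}
\begin{theorem}\label{local}
For every $N\ge5$, all eigenvalues of the differential of $H$ at the regular polygon in $\C(N,2)$ have modulus less than $1$.
\end{theorem}

\begin{proof}
Put $\gamma=\cos(2\pi/N)$, so that $x=1/(1+2\gamma)<1$ and $\kappa=1/\cos^2(\pi/N)$. The mode $m\in\Z/N$ has $\omega=e^{i\pi m/N}$, and by conjugation we may assume $0\le m\le N/2$.

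We first find the modes tangent to $\C(N,2)$. Displacements of the vertices contain each character of the rotation group $\Z/N$ twice. The Lie algebra $\mathfrak{sl}_3$ has weights $0,0,\pm1,\pm1,\pm2$. So the tangent space contains nothing of the modes $m=0,1$, a line of the mode $m=2$, and all of each mode $m\ge3$.

From (\ref{L}) we obtain $\operatorname{tr}L=c(2+\kappa s^2)\ge0$ and
\begin{gather*}
\det L=1-2xs^2(1-\kappa c^2),\\
1+\det L-\operatorname{tr}L=\kappa x(1-c)(\gamma-c)(2+2\gamma-c-2c^2).
\end{gather*}
For $m\ge2$ we have $\kappa c^2<1$, hence $|\det L|<1$. For $m\ge3$ we also have $c<\gamma$, hence $\operatorname{tr}L<1+\det L$, and both eigenvalues lie in the open unit disc.

For $m=2$ we have $c=\gamma$, and the eigenvalues of $L$ are $1$ and $\det L$. Suppose that the tangent line were the eigenline of $1$. The function $\log Z$ has a maximum at the regular polygon, and its Hessian is rotation invariant. That Hessian is therefore unchanged when the mode is multiplied by $\omega$, so (\ref{dZ2}) would vanish on the line. But on the eigenline $(1-c)Y=-s(1-\kappa c^2)U$, which makes (\ref{dZ2}) positive. The eigenvalue on the tangent line is thus $\omega\det L$.
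\end{proof}

\begin{remark}
For $N\ge7$ the form (\ref{dZ2}) is indefinite on the mode $m=3$. So $Z$ is not monotone under $H$, even near the regular polygon. Notice also that for $m=2$ we have $\det L=1-8\pi^4N^{-4}+O(N^{-6})$. The attraction is very weak, and Theorem~\ref{local} alone gives no useful bound on the basin.
\end{remark}

\subsection{A basin that is uniform in $N$}
We now take $x=1/3$, so that
\[
\xi_j=\log(3x_j),\qquad\eta_j=\log(3y_j),
\]
and $\be_j=3/8$ when $\xi_j=\eta_j=0$. Define $f$ on $\be>1/3$ by
\[
f''(\be)=\frac2{\be^2(3\be-1)},\qquad f(3/8)=f'(3/8)=0 .
\]
Our Lyapunov function, and the quantity that we will compare it with, are
\[
F=\sum_j\Big(\xi_j+\eta_j+f(\be_j)+\frac16\,\eta_j\nabla\xi_j\Big),\qquad
\D=\log\frac{Z_N}Z+\frac1N .
\]
Below, all constants are independent of $N$ and of the polygon.

\begin{lemma}\label{entropy}
There is $\varepsilon>0$ such that, if $|\xi_j|,|\eta_j|\le\varepsilon$ for all $j$, then
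\[
F(H(P))-F(P)\ge\frac1{100}\sum_j\big((\nabla\xi_j)^2+(\nabla\eta_j)^2\big).
\]
\end{lemma}

\begin{lemma}\label{coercive}
There are $\varepsilon_1,K>0$ such that every convex $N$-gon with $\D\le\varepsilon_1$ satisfies
\[
\sum_j(\xi_j^2+\eta_j^2)\le K\D,\qquad\frac{\D}{50}-\frac KN\le-F\le2\D+\frac KN .
\]
\end{lemma}

Both proofs are in the Appendix. The first lemma is a local statement about (\ref{H}). The second uses the convexity of the whole polygon. Together they give the second main theorem.

\begin{theorem}\label{main2}
There is $c_0>0$ with the following property. For every $N\ge5$ and every convex $N$-gon $P$ with $Z(P)\ge(1-c_0)Z_N$, the iterates $H^n(P)$ converge in $\C(N,2)$ to the regular polygon.
\end{theorem}

\begin{proof}
Decrease $\varepsilon_1$ so that $K\varepsilon_1\le\varepsilon^2$. Then both lemmas apply whenever $\D\le\varepsilon_1$. Since (\ref{dZ}) has no linear part, Lemma~\ref{coercive} also gives $K_1\ge1$ such that $\D(H(P))\le K_1\D(P)$ for these polygons.

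Put $P_n=H^n(P)$ and assume that
\begin{equation}\label{start}
100(1+K)\,\D(P)\le\varepsilon_1/K_1 .
\end{equation}
We show by induction that $\D(P_n)\le\varepsilon_1/K_1$ for all $n$. If this holds up to $n$, then $\D(P_{n+1})\le\varepsilon_1$, and $F(P_{n+1})\ge F(P)$ by Lemma~\ref{entropy}. Using Lemma~\ref{coercive} twice, and $1/N\le\D(P)$, we get
\[
\D(P_{n+1})\le50\Big(-F(P)+\frac KN\Big)\le100(1+K)\,\D(P)\le\varepsilon_1/K_1 .
\]
So the orbit is precompact, and $F(P_n)$ is increasing and bounded. By Lemma~\ref{entropy}, $\nabla\xi$ and $\nabla\eta$ tend to zero along the orbit. Every limit point has constant $x_j$ and $y_j$, and is regular by Lemma~\ref{constant}.

Condition (\ref{start}) holds if $c_0$ is small and $N$ is large. For each of the finitely many remaining $N$, Theorem~\ref{local} provides a neighborhood of the regular polygon in which all orbits converge to it. This neighborhood contains $\{Z\ge(1-c_0)Z_N\}$ for small $c_0$, because these sets are compact and shrink to the regular polygon.
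\end{proof}

\begin{corollary}\label{sample}
Let $\Gamma:\R/\Z\to\R^2$ be a smooth regular parametrization of a convex curve with nowhere vanishing curvature. For all sufficiently large $N$, the polygon $p_j=\Gamma(j/N)$ converges under $H$ to the regular one, modulo projective transformations.
\end{corollary}

\begin{proof}
The number $\xi_{j+1}+\eta_j$ is a function of the five points $\Gamma(t+kh)$, $|k|\le2$, where $t=(j+2)/N$ and $h=1/N$. The minor of the points with indices $k_1<k_2<k_3$ is $h^3$ times their Vandermonde determinant times a smooth function of $(t,h)$. At $h=0$ that function is nonzero and independent of the indices. By (\ref{corner}), $\xi_{j+1}+\eta_j$ is therefore smooth in $(t,h)$ and vanishes at $h=0$. It is even in $h$, since reversing the five points exchanges $x_{j+1}$ and $y_j$. So it is $O(N^{-2})$, and $Z/Z_N=1+O(1/N)$.
\end{proof}

\begin{remark}
Lemma~\ref{entropy} is proved only near $x=y=1/3$, and $f$ is singular at $\be=1/3$, the value for the regular hexagon. To settle the conjecture for $H$ in full along these lines, one would need a substitute for $F$ that is valid for all convex polygons, as $W_*$ is for $H_*$. We have not found one.
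\end{remark}

\appendix
\section{Proofs}
\subsection{Proof of lemma \ref{proper}}
We use one fact about total positivity \cite[\S\S16--17]{Po}. If the maximal minors of a real matrix of full rank are nonnegative, and those in cyclically consecutive columns are nonzero, then all of them are positive.

Choose the lift with $\lambda=1$ and $r_j=\rho:=W_+^{1/N}$ for all $j$. Put
\[
\Delta_j=[j,\dots,j+d],\qquad\phi_j(V)=\det(V,V_{j+1},\dots,V_{j+d})/\Delta_j .
\]
For $k+1\le j\le k+N-d-2$, the three term Pl\"ucker relation gives
\begin{multline*}
[k,j+1,\dots,j+d]\,[k+1,j+2,\dots,j+d+1]\\
-[k+1,j+1,\dots,j+d]\,[k,j+2,\dots,j+d+1]\\
=[k,k+1,j+2,\dots,j+d]\,\Delta_{j+1}>0 .
\end{multline*}
So the ratio $\phi_j(V_k)/\phi_j(V_{k+1})$ decreases with $j$ for $k+1\le j\le k+N-d-1$. At $j=k+1$ it equals $r_k=\rho$. Since $\phi_j(V_j)=1$, we conclude that
\[
0<\phi_j(V_k)\le\rho^{\,j-k}\qquad\text{for } j+d+1-N\le k\le j ,
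\]
while $\phi_j$ vanishes on the other $d$ vectors of a period. The extreme value of $k$ gives $\Delta_{j+1}/\Delta_j\le\rho^{N-d-1}$.

Suppose that $W_+$ is bounded. Since $\Delta_j$ is periodic, all the ratios $\Delta_j/\Delta_0$ are bounded above and away from zero. Use $\phi_0,\dots,\phi_d$ as linear coordinates. The matrix of $V_0,\dots,V_d$ is then triangular with unit diagonal, so $\Delta_0=1$, and all the $V_k$ are bounded. Every limit of such lifts has nonnegative ordered minors and positive consecutive ones. It is therefore a positive lift of a convex polygon.

This proves the lemma for $W_+$, and for $W_-$ by reversal. In particular $W_\pm$ have positive minima. The case of $W_0$ follows from $W_0\ge N(W_+W_-)^{1/(2N)}$. \qed

\subsection{Proof of lemma \ref{entropy}}
Write $v_j=(\xi_j,\eta_j)$. A \emph{local function} is a smooth function $\Phi_j=\Phi(v_{j-J},\dots,v_{j+J})$, defined near $0$, with $J$ fixed. We say that a sum is \emph{of second order} if it can be written as $\sum\Psi_j$, where $\Psi_j$ is a quadratic form in finitely many differences $\nabla v_{j+k}$ whose coefficients are local functions.

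Suppose that $\Phi$ vanishes on constant sequences. By Taylor's formula, $\Phi_j=\sum_kA_k(v_j)\nabla v_{j+k}$ up to terms quadratic in the differences. Summation by parts gives
\[
\sum_j\Phi_j=\sum_jA(v_j)\nabla v_j+\text{second order},\qquad A=\sum_kA_k .
\]
We call $A(v)\,dv$ the \emph{one-form} of the sum. If it is closed, say equal to $dR$, then the sum is of second order, because $\sum\nabla R(v_j)=0$.

\emph{Step 1: $F(H(P))-F(P)$ is of second order.} By (\ref{dZ}), the change of $\sum(\xi_j+\eta_j)$ has one-form $2\,dw/\be$.

Next we compute $\be'_j$ to first order in the differences, with $\be$ and $w$ evaluated at $j+\frac12$. Put $\bar B=\be-\nabla w$. Then $B_j=\bar B+\frac12\nabla\be$ and $C_j=\bar B-\frac12\nabla\be$, and (\ref{H}) gives
\[
x'_j=\frac{\al_j}{\bar B}\Big(1-\frac{3\nabla\be}{2\be}\Big),\qquad
y'_j=\frac{\de_{j+1}}{\bar B}\Big(1+\frac{3\nabla\be}{2\be}\Big).
\]
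Since $2\bar B+\al_j+\de_{j+1}=1-3\nabla w$, we obtain, to the same order,
\[
\be'_j=\frac{\be-\nabla w}{1-3\nabla w-3w\nabla\be/\be}=\be_j+\tfrac12\nabla\be+\nabla\big((3\be-1)w\big).
\]
So the change of $\sum(\xi_j+\eta_j+f(\be_j))$ has one-form
\[
\frac{2\,dw}\be+f'(\be)\Big(\tfrac12d\be+d\big((3\be-1)w\big)\Big).
\]
Its differential is $\big((3\be-1)f''-2/\be^2\big)\,d\be\wedge dw$, which vanishes by the choice of $f$.

Finally, the change of $\sum\eta_j\nabla\xi_j$ equals
\[
\sum_j(\eta'_j-\eta_j)\nabla\xi_j-\sum_j(\xi'_{j+1}-\xi_{j+1})\nabla\eta'_j .
\]
Every factor here vanishes on constant sequences, so this change is of second order too.

It follows that $F(H(P))-F(P)$ differs from its quadratic Taylor term at $v=0$ by at most a constant times $\varepsilon\sum|\nabla v_j|^2$.

\emph{Step 2: the quadratic term.} We have $f''(3/8)=1024/9$, and $\be-3/8=-3(\xi+\eta)/64$ to first order. Hence $f(\be)=(\xi+\eta)^2/8+O(|v|^3)$, and the quadratic part of $F$ is
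\begin{equation}\label{G}
G=\frac1{24}\sum(\xi_j+\eta_j)^2+\frac1{12}\sum(\xi_{j+1}+\eta_j)^2 .
\end{equation}
On a Fourier mode, $G=\frac16|U|^2+\frac13|X|^2$ with $X=cU-sY$. With $x=1/3$ and $\kappa=1$, the matrix (\ref{L}) acts by
\[
U'=c(1+s^2)U+\tfrac13sY,\qquad Y'=cY-s^3U,\qquad X'=U-\tfrac23scY .
\]
Therefore
\begin{align*}
|U'|^2-|U|^2&=s^2(1-s^2-s^4)|U|^2+\tfrac23sc(1+s^2)\Re(U\bar Y)+\tfrac19s^2|Y|^2,\\
|X'|^2-|X|^2&=s^2|U|^2+\tfrac23sc\Re(U\bar Y)+s^2\big(\tfrac49c^2-1\big)|Y|^2 .
\end{align*}
The form (\ref{dZ2}) is $\frac49s^2|Y|^2-\frac13sc\Re(U\bar Y)$. Adding to it $\frac16$ of the first line and $\frac13$ of the second, we find that the quadratic term of $F(H(P))-F(P)$ is
\[
s^2\left(\frac{3-s^2-s^4}6|U|^2+\frac{sc}9\Re(U\bar Y)+\frac{7+8c^2}{54}|Y|^2\right)\ge\frac{s^2}{10}\big(|U|^2+|Y|^2\big),
\]
where we used $|sc|\le\frac12$. The form $\sum|\nabla v_j|^2$ corresponds to $8s^2(|U|^2+|Y|^2)$. So the quadratic term is at least $\frac1{80}\sum|\nabla v_j|^2$, and the lemma holds for small $\varepsilon$. \qed

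\subsection{Proof of lemma \ref{coercive}}
Since $1/N\le\D\le\varepsilon_1$, we may assume that $N$ is large. The letter $K$ denotes various constants. Choose the lift with $r_j=3$, and write (\ref{rel}) as
\[
V_j-3V_{j+1}+g_jV_{j+2}-e_jV_{j+3}=0 .
\]
By (\ref{corner}),
\begin{equation}\label{xieta}
\xi_j=\log\frac{g_{j-1}}3,\qquad\eta_j=\log e_j-\log\frac{g_j}3-\log\frac{g_{j+1}}3 .
\end{equation}
We have $e_j=\Delta_j/\Delta_{j+1}$, so $\prod e_j=\lambda^{-3}=(3^N/W_+)^3$. Also $W_+=1/(ZW_-)\le3^NZ_N/Z$, because $W_-\ge Z_N^{-1/2}$ and $Z_N^{-1/2}\le3^N$. Hence
\begin{equation}\label{sume}
-\sum\log e_j\le3\D .
\end{equation}

\emph{Step 1: factorization away from a cut.} Fix an index $m$, the \emph{cut}. We claim that, for $m+2-N\le j\le m-4$, there are positive numbers $z_j^1,z_j^2,z_j^3$ with
\begin{equation}\label{miura}
\begin{gathered}
3=z_j^1+z_j^2+z_j^3,\qquad g_j=z_j^2z_{j+1}^1+z_j^3(z_{j+1}^1+z_{j+1}^2),\\
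e_j=z_j^3z_{j+1}^2z_{j+2}^1 .
\end{gathered}
\end{equation}
Put $z_j^1=[j,m,m+1]/[j+1,m,m+1]$. The vector $\widetilde V_j=V_j-z_j^1V_{j+1}$ lies in the span of $V_m$ and $V_{m+1}$. Its coefficient on $V_{m+1}$ is
\[
\mu_j=[j,j+1,m]/[j+1,m,m+1]>0 .
\]
With $z_j^2=\mu_j/\mu_{j+1}$ we get $\widetilde V_j-z_j^2\widetilde V_{j+1}=\nu_jV_m$, where
\[
\nu_j=\Delta_j/[j+1,j+2,m]>0 .
\]
With $z_j^3=\nu_j/\nu_{j+1}$ we conclude that $(1-z^3T)(1-z^2T)(1-z^1T)V=0$. Comparing coefficients gives (\ref{miura}).

Put $\zeta_j=(z_j^1-1,z_j^2-1,z_j^3-1)$. We regard $j$ and the cut as points of $\Z/N$.

\emph{Step 2: $\zeta$ is small far from the cut.} Let $0\le\varphi_j\le1$ be periodic, with $|\nabla\varphi_j|\le K/N$, and zero within distance $10$ of the cut. For $0<z\le3$ we have $-\log z\ge1-z+\frac1{18}(z-1)^2$. Using this and (\ref{miura}),
\[
-\sum_j\varphi_j^2\log e_j\ge\sum_{j,k}\big(\varphi_{j+k-3}^2-\varphi_j^2\big)(1-z_j^k)+\frac1{18}\sum_{j,k}\varphi_{j+k-3}^2(z_j^k-1)^2 ,
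\]
where $k=1,2,3$. Now $|\varphi_{j+k-3}^2-\varphi_j^2|\le K\varphi_{j+k-3}/N+K/N^2$ and $|z_j^k-1|\le2$. By Young's inequality,
\begin{equation}\label{weighted}
-\sum_j\varphi_j^2\log e_j\ge\frac1{36}\sum_{j,k}\varphi_{j+k-3}^2(z_j^k-1)^2-\frac KN .
\end{equation}

Choose $\varphi$ equal to $1$ at distance at least $N/8$ from $m$, in such a way that $\sqrt{1-\varphi^2}$ also has differences $O(1/N)$. Apply (\ref{weighted}) to $\varphi$ with the cut $m$, and to $\sqrt{1-\varphi^2}$ with the cut $m+\lfloor N/2\rfloor$. Adding the two inequalities and using (\ref{sume}), we obtain for every cut $m$
\begin{equation}\label{small}
\sum_{\operatorname{dist}(j,m)\ge N/7}|\zeta_j|^2\le K\D .
\end{equation}
By (\ref{xieta}) and (\ref{miura}), $\xi_j$ and $\eta_j$ are local functions of $\zeta$ that vanish at $\zeta=0$. Two opposite cuts then give the first inequality of the lemma.

\emph{Step 3: comparison of two quadratic forms.} Write $z^1=1+a$, $z^2=1+b-a$, $z^3=1-b$, and put $\sigma=a+b$, $\tau=a-b$. Then
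\[
g_j=3+\nabla\sigma_j+(b_j-a_j)a_{j+1}-b_jb_{j+1},\qquad e_j=1+\nabla(Ta+b)_j+O(|\zeta|^2).
\]
By (\ref{xieta}),
\[
-\sum(\xi_j+\eta_j)=\sum\big(\log(g_j/3)-\log e_j\big).
\]
The linear part of the summand on the right is $\nabla$ of a linear expression. The quadratic part, summed over $j$ for an arbitrary periodic pair $(a,b)$, is
\[
Q=\sum_j\Big(a_j^2+b_j^2-a_jb_j+\tfrac13\big((b_j-a_j)a_{j+1}-b_jb_{j+1}\big)-\tfrac1{18}(\nabla\sigma_j)^2\Big).
\]
On a Fourier mode,
\[
18Q=(3-s^2)|\sigma|^2+9(1+s^2)|\tau|^2-6sc\Im(\tau\bar\sigma).
\]
Put $\tilde\sigma=c\sigma+3is\tau$. Expanding, and using $c\le1-s^2/2$, we find
\[
18s^2Q=(1+s^2)\big(|\sigma|^2+|\tilde\sigma|^2\big)-2c\Re(\tilde\sigma\bar\sigma)\ge\tfrac32s^2\big(|\sigma|^2+|\tilde\sigma|^2\big).
\]
Thus $Q\ge\frac1{12}(|\sigma|^2+|\tilde\sigma|^2)$, the case $s=0$ following by continuity.

By (\ref{xieta}), the linear parts of $\xi$ and $\eta$ are $\frac23is\,\omega^{-1}\sigma$ and $\frac23is\,\omega^2\tilde\sigma$. Substitute them in (\ref{G}). Since $|1+2\omega^2|^2=9-8s^2$, we get
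\[
0\le G\le\frac{3+\sqrt{9-8s^2}}{24}\big(|\xi|^2+|\eta|^2\big)=\frac{s^2\big(3+\sqrt{9-8s^2}\big)}{54}\big(|\sigma|^2+|\tilde\sigma|^2\big).
\]
The maximum of $s^2\sqrt{9-8s^2}$ is $3\sqrt3/4<1.3$, and $12\cdot4.3/54<24/25$. Therefore
\begin{equation}\label{GQ}
0\le G\le\tfrac{24}{25}Q .
\end{equation}

\emph{Step 4: localization.} Take two opposite cuts, with corresponding sequences $\zeta^{(1)},\zeta^{(2)}$. Take periodic $\varphi^{(1)},\varphi^{(2)}$ with differences $O(1/N)$ and squares adding up to $1$, each vanishing within distance $N/6$ of its own cut.

Multiply the summand $\log(g_j/3)-\log e_j$ by $(\varphi_j^{(k)})^2$, expand it in $\zeta^{(k)}$, and sum over $j$. We estimate the result with (\ref{small}). The linear terms contribute $O(\sqrt{\D/N})$, by summation by parts and Cauchy--Schwarz. The quadratic terms contribute $Q(\varphi^{(k)}\zeta^{(k)})+O(\D/N)$. The remainder is $O(\D^{3/2})$. The summand $f(\be_j)+\frac16\eta_j\nabla\xi_j$ has no linear part and is treated in the same way. Hence
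\begin{align*}
-\sum(\xi_j+\eta_j)&=\sum_{k=1,2}Q(\varphi^{(k)}\zeta^{(k)})+R_1,\\
F-\sum(\xi_j+\eta_j)&=\sum_{k=1,2}G(\varphi^{(k)}\zeta^{(k)})+R_2,
\end{align*}
with $|R_1|+|R_2|\le K(\sqrt{\D/N}+\D^{3/2})$. For small $\varepsilon_1$, this bound is at most $\D/100+K/N$ with a larger $K$.

Finally, $-\sum(\xi_j+\eta_j)=-\log(9^NZ)=\D+O(1/N)$. Together with (\ref{GQ}), this gives
\[
\frac{\D}{25}-\frac{\D}{100}-\frac KN\le-F\le\D+\frac{\D}{100}+\frac KN ,
\]
which implies the second assertion of the lemma. \qed

\end{document}
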